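\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\p}{\mathcal P}
\newcommand{\q}{\mathcal Q}
\newcommand{\mt}{\mathsf S}
\newcommand{\fp}{\mathfrak p}
\DeclareMathOperator{\cok}{cok}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\El}{El}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Un}{Un}
\DeclareMathOperator{\Aut}{Aut}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{qu}[equation]{Question}

\title[Eventual flow equivalence]{Eventual flow equivalence implies flow equivalence for shifts of finite type, but not for sofic shifts}
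\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shifts of finite type are flow equivalent if their $n$th powers are, for a single $n$ prime to an explicit integer. Mixing sofic shifts can have conjugate $n$th powers for every $n\geq 2$ without being flow equivalent. This answers a question of Boyle.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Two homeomorphisms $S,T$ of compact metrizable spaces are \emph{flow equivalent} when some homeomorphism of their mapping tori carries oriented flow lines to oriented flow lines. They are \emph{eventually conjugate} when $S^n$ and $T^n$ are topologically conjugate for all large $n$, and \emph{eventually flow equivalent} when $S^n$ and $T^n$ are flow equivalent for all large $n$. Boyle \cite{B} proved that eventually conjugate shifts of finite type (SFTs) are flow equivalent. He asked \cite[Section 6]{B} whether two subshifts can be eventually conjugate, or merely eventually flow equivalent, and fail to be flow equivalent.

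Our first result weakens the hypothesis of Boyle's theorem in two ways: conjugacy is replaced by flow equivalence, and all large powers by one power.

\begin{thm}\label{main}
For any two shifts of finite type $S,T$ there is a positive integer $N$ with the following property. If $S^n$ and $T^n$ are flow equivalent for some $n\geq 1$ prime to $N$, then $S$ and $T$ are flow equivalent. In particular, eventually flow equivalent shifts of finite type are flow equivalent.
\end{thm}

No irreducibility is assumed, and $N$ is given explicitly in \eqref{N}. Eventual flow equivalence is strictly weaker than eventual conjugacy: a primitive matrix need not be shift equivalent to its transpose \cite[Chapter 7]{LM}, while by Franks' theorem \cite{Franks} their $n$th powers always define flow equivalent SFTs. The condition on the exponent is optimal, as the following form of the theorem shows.

\begin{thm}\label{exponents}
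For a set $E$ of positive integers, the following are equivalent.
\begin{enumerate}
\item For every $N\geq1$, some element of $E$ is prime to $N$.
\item SFTs $S,T$ are flow equivalent whenever $S^n$ and $T^n$ are flow equivalent for all $n$ in $E$.
\item Mixing SFTs $S,T$ are flow equivalent whenever $S^n$ and $T^n$ are conjugate for all $n$ in $E$.
\end{enumerate}
\end{thm}

Theorem \ref{main} extends to irreducible near Markov sofic shifts (Corollary \ref{nearmarkov}). For the larger class of almost finite type shifts, even Boyle's theorem is false, so the answer to his question is yes.

\begin{thm}\label{sofic}
For every $k$ there are $k$ mixing sofic shifts of almost finite type, no two of them flow equivalent, whose $n$th powers are conjugate for every $n\geq 2$.
\end{thm}

Among general subshifts, one eventual conjugacy class can meet infinitely many flow equivalence classes (Corollary \ref{infinite}).

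The examples come from $G$-SFTs, that is, SFTs with a free shift-commuting action of a finite group $G$. For these we can measure the failure exactly. Let $\Un(\Z G)$ be the subgroup of $K_1(\Z G)$ consisting of the classes of unipotent matrices. It lies in the finite group $SK_1(\Z G)$.

\begin{thm}\label{equivariant}
Let $G$ be a finite group. Every equivariant eventual conjugacy class of infinite mixing $G$-SFTs meets at most $|\Un(\Z G)|$ equivariant flow equivalence classes, and some class meets exactly that many. If $G$ is abelian, then $\Un(\Z G)=SK_1(\Z G)$.
\end{thm}

By the computations of \cite{ADOS} (see also \cite[Chapter 14]{Oliver}), it follows that for abelian $G$ the analogue of Boyle's theorem for mixing $G$-SFTs holds exactly when $G$ is an elementary abelian $2$-group or every Sylow subgroup of $G$ has the form $\Z/p^r$ or $\Z/p^r\times\Z/p$.

Like Boyle, we rely on the matrix classification of SFTs up to flow equivalence in \cite{B02}. But in Theorem \ref{main} there is no shift equivalence to work with. Instead we divide an equivalence of $I-A^n$ and $I-B^n$ by $I+A+\dots+A^{n-1}$ and $I+B+\dots+B^{n-1}$, and then remove the denominators while keeping control of the block structure and the determinants. For Theorem \ref{sofic} we exhibit a matrix $M$ over $\Z[(\Z/3)^3]$ such that $M^2=0$ and $I-M$ is not stably elementary. Adding a copy of $M$ to a suitable positive matrix $A$ changes the $K_1$ class of $I-A$ and changes none of $A^2,A^3,\dots$.

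Several ingredients come from earlier work. Boyle and Sullivan \cite{BSu} classified irreducible $G$-SFTs up to flow equivalence and brought $K_1(\Z G)$ into the problem. Boyle and Schmieding \cite{BSc} used nilpotent matrices and $NK_1(\Z G)$ to produce eventually conjugate $G$-SFTs which are not conjugate; our obstruction is the image of theirs under $t\mapsto 1$. Epperlein \cite{Ep} applied shift equivalence over $\Z G$ to flow equivalence of inert $G$-SFTs. Boyle, Carlsen and Eilers \cite{BCE} related flow equivalence of sofic shifts to that of $G$-SFTs. The nonvanishing of $SK_1$ for abelian group rings is due to Alperin, Dennis and Stein \cite{ADS}, and our use of Hilbert symbols follows the method of \cite{ADOS}; what we need in addition is a representative with $M^2=0$. The Karoubi envelope of Costa and Steinberg \cite{CS} cannot separate our examples, since it is an invariant of eventual conjugacy of sofic shifts.

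\section{Background}

We refer to \cite{LM} for symbolic dynamics. Subshifts are nonempty, and $\mt X$ is the mapping torus of $X$. A square matrix $A$ over $\Z_+$ defines an edge SFT $\sigma_A$, and $(\sigma_A)^n$ is conjugate to $\sigma_{A^n}$. Matrices act on column vectors.

\subsection*{Partitioned matrices}
Let $\p$ be a finite poset, and let a finite index set be divided into nonempty blocks labelled by $\p$. A square matrix $M$ is \emph{partitioned} if its $(p,q)$ block vanishes unless $p\preceq q$. We write $M_q$ for the diagonal block at $q$. If $\q\subset\p$ is a lower set, $M_\q$ is the principal submatrix on the blocks in $\q$. A partitioned matrix preserves the vectors supported on $\q$, and the maps $M\mapsto M_\q$ and $M\mapsto M_q$ respect products. For a commutative ring $R$, $\SL_\p(R)$ is the group of partitioned matrices over $R$ whose diagonal blocks all have determinant $1$.

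Every SFT is conjugate to some $\sigma_A$ such that each index of $A$ lies in an irreducible component \cite[Section 2]{B}. We then say that $A$ has \emph{no transient index}. Such an $A$ is partitioned by its irreducible components, where $p\preceq q$ if there is a path from $p$ to $q$. A component $q$ is a \emph{cycle component} if $A_q$ is a permutation matrix. A \emph{stabilization} of $A$ is a matrix $\hat A=A\oplus 0$, with each new index assigned to one of the blocks. For a cycle component $q$, let $\epsilon^A_q$ be the row vector on block $q$ which is $1$ at the old indices and $0$ at the new ones. It induces an isomorphism $\cok(I-\hat A_q)\to\Z$.

We use the following form of \cite[Theorem 3.1]{B02}, which is given in \cite[Section 5]{B}.

\begin{thm}[Boyle]\label{classification}
Suppose $A,B$ have no transient index. Then $\sigma_A$ and $\sigma_B$ are flow equivalent if and only if the following holds. Their posets of components can be identified with one poset $\p$ so that the cycle components agree, and there are stabilizations $\hat A,\hat B$ on a common partitioned index set and $U,V$ in $\SL_\p(\Z)$ such that
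\begin{enumerate}
\item $U(I-\hat A)V=I-\hat B$, and
\item $\epsilon^B_qU_q=\epsilon^A_q$ for every cycle component $q$.
\end{enumerate}
\end{thm}

Condition (2) is the condition ``positive on cycle components'' of \cite{B02,B}.

\subsection*{Unipotent classes}
For a ring $R$, $\El(R)$ is the stable elementary group, and $[U]$ is the class of an invertible matrix in the group $K_1(R)=\GL(R)/\El(R)$, written additively. The classes $[I-M]$ with $M$ nilpotent form a subgroup $\Un(R)$. By Higman's trick \cite[III.3.5.1]{Weibel}, if $V(t)\in\GL(R[t])$ and $V(0)\in\El(R)$, then $[V(t)]=[I-tM]$ for a nilpotent matrix $M$ over $R$. Therefore
\begin{equation}\label{higman}
V(t)\in\GL(R[t]),\ \ V(0)\in\El(R)\quad\Longrightarrow\quad [V(1)]\in\Un(R).
\end{equation}
For a finite group $G$, the kernel $SK_1(\Z G)$ of $K_1(\Z G)\to K_1(\Q G)$ is finite \cite[Chapter 2]{Oliver}. It contains $\Un(\Z G)$ because $\Q G$ is semisimple.

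\subsection*{$G$-SFTs}
Conjugacies and flow equivalences of $G$-SFTs are required to be equivariant. A square matrix $A$ over $\Z_+G$ is the adjacency matrix of a graph whose edges $e$ carry weights $w(e)$ in $G$. Form a new graph with vertices $(i,g)$ and, for each edge $e$ from $i$ to $j$ and each $g$ in $G$, an edge $(e,g)$ from $(i,g)$ to $(j,gw(e))$. Its edge shift $Z_A$ is a $G$-SFT under left multiplication. The $n$th power of $Z_A$ is conjugate to $Z_{A^n}$.

The matrix $A$ is \emph{$G$-primitive} if, in some power of $A$, every coefficient of every entry is positive. The mixing $G$-SFTs are, up to conjugacy, the $Z_A$ with $A$ $G$-primitive. Two of them, $Z_A$ and $Z_B$, are eventually conjugate if and only if $A$ and $B$ are shift equivalent over $\Z_+G$ \cite[Section 2 and Proposition B.11]{BSc}. The next result is the case of \cite[Theorem 6.4]{BSu} in which the weights group is all of $G$.

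\begin{thm}[Boyle--Sullivan]\label{BS}
Suppose $A,B$ are $G$-primitive and $Z_A,Z_B$ are infinite. Then these $G$-SFTs are flow equivalent if and only if, after stabilizing by identity blocks, $U(I-A)V=I-B$ for some $U,V$ in $\El(\Z G)$.
\end{thm}

In particular, if $I-A$ is invertible over $\Z G$, then $[I-A]$ is an invariant of equivariant flow equivalence.

\subsection*{Sofic shifts}
The (right) Fischer cover $\pi:X\to Y$ of an irreducible sofic shift is given by its irreducible, right resolving, follower separated presentation. The \emph{multiplicity set} of $\pi$ consists of the points of $X$ which share their image with another point. The shift $Y$ is \emph{near Markov} if this set is finite, and of \emph{almost finite type} if $\pi$ is left closing. We use two results of \cite[Sections 3 and 4]{BCE}.

\begin{thm}[Boyle--Carlsen--Eilers]\label{BCE}\
\begin{enumerate}
\item If irreducible sofic shifts $Y,Y'$ with Fischer covers $\pi:X\to Y$ and $\pi':X'\to Y'$ are flow equivalent, then there are flow equivalences $\psi:\mt X\to\mt X'$ and $\varphi:\mt Y\to\mt Y'$ with $\mt\pi'\circ\psi=\varphi\circ\mt\pi$.
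\item If $X,X'$ are flow equivalent irreducible SFTs, then any flow equivalence between proper subsystems of $X$ and $X'$ extends to a flow equivalence $\mt X\to\mt X'$.
\end{enumerate}
\end{thm}

\section{Removing denominators from partitioned equivalences}

All matrices in this section which are called partitioned use the same partitioned index set.

\begin{lem}\label{descent}
Let $C,D$ be partitioned integer matrices and let $d\geq1$. Suppose multiplication by $d$ is injective on $\cok C_\q$ and on $\cok D_\q$ for every lower set $\q$. If $C=DW_0$ with $W_0\in\SL_\p(\Z[1/d])$, then $C=DW$ for some $W\in\SL_\p(\Z)$.
\end{lem}

\begin{proof}
For $q$ in $\p$ let $\q=\{p:p\preceq q\}$. A column of $C$ in block $q$, multiplied by a suitable power of $d$, lies in $\im D_\q$. By hypothesis the column itself lies in $\im D_\q$. Hence $C=DW_1$ for a partitioned integer matrix $W_1$. By symmetry, $D=CW_2$ for a partitioned integer matrix $W_2$.

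We correct $W_1$ one block column at a time. Fix $q$, let $m$ be the size of its block, and put $X_i=(W_i)_q$ for $i=0,1,2$. Let $L\subset\Z^m$ be the projection of $\ker D_\q$ to block $q$. Elements of $\ker D_\q$ can be added to the columns of $W_1$ in block $q$ without changing $DW_1$. So it suffices to find $X\in\SL(m,\Z)$ such that the columns of $X-X_1$ lie in $L$. We have three facts.
\begin{enumerate}
\item[(a)] The columns of $X_0-X_1$ lie in $L[1/d]$, because $D(W_0-W_1)=0$.
\item[(b)] The columns of $X_1X_2-I$ lie in $L$, because $D(W_1W_2-I)=0$.
\item[(c)] $\Z^m\cap L[1/d]=L$.
\end{enumerate}
To see (c), let $\q'=\q\setminus\{q\}$ and write $D_\q=\left(\begin{smallmatrix}D_{\q'}&H\\0&D_q\end{smallmatrix}\right)$. Then $L$ is the kernel of the map $\ker D_q\to\cok D_{\q'}$ induced by $H$. If $v\in\Z^m$ and $dv\in L$, then $D_qv=0$ and $dHv\in\im D_{\q'}$. Thus $Hv\in\im D_{\q'}$ and $v\in L$.

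Let $k$ be the rank of $L$. If $k=0$, then $X_1=X_0$ by (a), and we take $X=X_1$. Suppose $k\geq1$. After a change of basis in $\Z^m$, which conjugates the $X_i$, we may assume $L$ has finite index $e$ in $\Z^k\oplus0$. By (c), $e$ is prime to $d$. By (b), the last $m-k$ rows of $X_1$ define a surjection $\Z^m\to\Z^{m-k}$. By (a), they are also the last $m-k$ rows of $X_0$. So there is $F\in\SL(m,\Z)$ with
\[
X_1F=\begin{pmatrix}T_1&T'\\0&I\end{pmatrix},\qquad
X_0F=\begin{pmatrix}T_0&*\\0&I\end{pmatrix};
\]
the sign of $\det F$ can be adjusted because $k\geq1$. Here $\det T_0=1$. The map $\SL(k,\Z)\to\SL(k,\Z/e)$ is onto, so there is $T\in\SL(k,\Z)$ with $T\equiv T_0$ modulo $e\Z[1/d]$. The columns of $T-T_1$ are integral and lie in $L[1/d]$, hence lie in $L$. Take $X=\left(\begin{smallmatrix}T&T'\\0&I\end{smallmatrix}\right)F^{-1}$.
\end{proof}

Put $F_n(x)=1+x+\dots+x^{n-1}$. For square integer matrices $A,B$, let $\Pi(A,B)$ be the finite set consisting of $2$ and of every prime which is the order of an element in the cokernel of some principal submatrix of $I-A$ or $I-B$.

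\begin{prop}\label{roots}
Let $A,B$ be partitioned integer matrices. Suppose $n$ is odd and no prime in $\Pi(A,B)$ divides $d=\det F_n(A)\det F_n(B)$. If
\[
U(I-A^n)V=I-B^n\qquad\text{with } U,V\in\SL_\p(\Z),
\]
then $U(I-A)V'=I-B$ for the same $U$ and some $V'\in\SL_\p(\Z)$.
\end{prop}

\begin{proof}
The integer $d$ is odd, hence nonzero. Since $n$ is odd, $F_n$ is positive on the real line. So $\det F_n(A_q)$ and $\det F_n(B_q)$ are positive for every $q$. We claim they are equal.

Let $M$ be $A_q$ or $B_q$, of size $m$, and let $\rho$ be the rank of $\ker(I-M)$. There is an exact sequence
\[
0\to \im(I-M)/\im(I-M^n)\to\cok(I-M^n)\to\cok(I-M)\to0 .
\]
The first group is isomorphic to the cokernel of $F_n(M)$ acting on $\Z^m/\ker(I-M)$. On $\ker(I-M)$ the matrix $F_n(M)$ is multiplication by $n$. So the first group is finite, of order $\det F_n(M)/n^\rho$, and this order has no prime factor in $\Pi(A,B)$. The order of the torsion subgroup of the last group has all of its prime factors in $\Pi(A,B)$. It follows that $\rho$ is the rank of $\cok(I-M^n)$, and that $\det F_n(M)/n^\rho$ is obtained from the order of the torsion subgroup of $\cok(I-M^n)$ by deleting the primes in $\Pi(A,B)$. Since $\cok(I-A_q^n)\cong\cok(I-B_q^n)$, the claim follows.

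Now set
\[
C=U(I-A),\qquad D=I-B,\qquad W_0=F_n(B)\,V^{-1}F_n(A)^{-1}.
\]
Then $C=DW_0$, and $W_0\in\SL_\p(\Z[1/d])$ by the claim. For a lower set $\q$ we have $\cok C_\q\cong\cok(I-A)_\q$, so the hypothesis of Lemma \ref{descent} holds. The lemma gives $W\in\SL_\p(\Z)$ with $C=DW$, and we take $V'=W^{-1}$.
\end{proof}

\section{Eventual FE implies FE for SFTs}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume $S=\sigma_A$ and $T=\sigma_B$, where $A,B$ have no transient index. Let $m$ be the larger of their sizes, let $h$ be the least common multiple of the periods of their irreducible components, and put
\begin{equation}\label{N}
N=h\prod_{\ell\in\Pi(A,B)}\ell\,(\ell-1)(\ell^2-1)\cdots(\ell^m-1).
\end{equation}
Suppose $n$ is prime to $N$ and $\sigma_{A^n}$ is flow equivalent to $\sigma_{B^n}$.

First, $n$ is odd, and no $\ell$ in $\Pi(A,B)$ divides $\det F_n(A)\det F_n(B)$. Otherwise some eigenvalue $\zeta$ of $A$ or $B$ modulo $\ell$ satisfies $F_n(\zeta)=0$, and so $\zeta^n=1$. As $\zeta\in\F_{\ell^k}$ for some $k\leq m$, and $n$ is prime to $\ell^k-1$, we get $\zeta=1$. But $F_n(1)=n$ is not divisible by $\ell$.

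Next, since $n$ is prime to $h$, each $A_q^n$ is irreducible. It is a permutation matrix exactly when $A_q$ is. If there is a path of length $k$ from component $p$ to component $q$, there is one of every greater length. Thus $A^n$ has no transient index, and it has the same components, poset and cycle components as $A$. The same is true for $B$.

Apply Theorem \ref{classification} to $A^n$ and $B^n$. The stabilizations it provides have the form $\hat A^n$ and $\hat B^n$, for stabilizations $\hat A,\hat B$ of $A,B$. So we obtain $U,V\in\SL_\p(\Z)$ with
\[
U(I-\hat A^n)V=I-\hat B^n ,
\]
and with $\epsilon^B_qU_q=\epsilon^A_q$ on the cycle components, because these row vectors are the same for a matrix and its $n$th power. Stabilization changes neither $\Pi(A,B)$ nor the determinants of $F_n(A)$ and $F_n(B)$. By Proposition \ref{roots}, $U(I-\hat A)V'=I-\hat B$ for some $V'\in\SL_\p(\Z)$. Condition (2) of Theorem \ref{classification} involves only $U$, so it still holds. Hence $\sigma_A$ and $\sigma_B$ are flow equivalent.
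\end{proof}

Our examples are made positive by a device which we will use twice. Let $J_m$ be the $m\times m$ matrix with every entry $1$, and let
\[
Q=\begin{pmatrix}1&0&-1\\-1&0&1\\0&0&0\end{pmatrix}.
\]
Then $J_3Q=QJ_3=0$. Also $Q$ is an idempotent of rank one, so it is similar over $\Z$ to $\operatorname{diag}(1,0,0)$. This gives the next lemma.

\begin{lem}\label{device}
Let $C,M$ be square matrices of the same size over a ring, and put $B=C\otimes J_3+M\otimes Q$. Then for $n\geq 1$,
\[
B^n=(C\otimes J_3)^n+M^n\otimes Q,\qquad I-B=(I-C\otimes J_3)(I-M\otimes Q),
\]
and $I-M\otimes Q$ is similar to $(I-M)\oplus I$. \qed
\end{lem}

\begin{proof}[Proof of Theorem \ref{exponents}]
Theorem \ref{main} shows that (1) implies (2), and (2) clearly implies (3). Suppose (1) fails. Then there is a squarefree $N>1$ which has a common factor with every element of $E$. Let $\mu$ be the M\"obius function. Let $P_\pm$ be a permutation matrix having $N/k$ cycles of length $k$ for each divisor $k$ of $N$ with $\mu(k)=\pm1$, and no other cycles. The two matrices have the same size $m$. Their numbers of cycles differ by $\sum_{k\mid N}\mu(k)N/k$, which is Euler's $\phi(N)$ and is not zero.

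Given $n\in E$, choose a prime $p$ dividing $n$ and $N$, and pair each divisor $k$ of $N/p$ with $pk$. The $n$th power of a cycle of length $pk$ is isomorphic to the $n$th power of a union of $p$ cycles of length $k$. Therefore $P_+^n$ and $P_-^n$ are conjugate by a permutation matrix.

Put $A_\pm=2J_m\otimes J_3+P_\pm\otimes Q$. These matrices are positive. By Lemma \ref{device}, $A_+^n$ and $A_-^n$ are conjugate by a permutation matrix for each $n$ in $E$. Since $I-2J_{3m}$ is nonsingular, the same lemma shows that the rank of $\cok(I-A_\pm)$ is the number of cycles of $P_\pm$. This cokernel is an invariant of flow equivalence \cite{BF}, so (3) fails.
\end{proof}

\begin{cor}\label{nearmarkov}
Theorem \ref{main} also holds for irreducible near Markov shifts.
\end{cor}

\begin{proof}
Let $\pi:X\to Y$ and $\pi':X'\to Y'$ be Fischer covers with finite multiplicity sets $F$ and $F'$. Take the integer \eqref{N} for $X$ and $X'$, and multiply it by the periods of the points of $F$ and $F'$. Suppose $n$ is prime to the product and the $n$th powers of $Y$ and $Y'$ are flow equivalent. The $n$th powers of the presenting graphs remain irreducible, right resolving and follower separated. So $\pi$ and $\pi'$ are also the Fischer covers of the $n$th powers. By Theorem \ref{BCE}(1) and Theorem \ref{main}, $X$ and $X'$ are flow equivalent.

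Theorem \ref{BCE}(1) also matches the $\sigma^n$-orbits in $F$ and $\pi(F)$ with those in $F'$ and $\pi'(F')$, compatibly with the covers. The matching preserves the ratio of the length of an orbit to the length of its image, as this is the degree of a covering of circles. These orbits are also the $\sigma$-orbits, and coverings of a circle are classified by their degrees. Hence there is a flow equivalence $\mt F\to\mt F'$ taking fibres of $\mt\pi$ to fibres of $\mt\pi'$. The subsystems $F,F'$ are proper, since a Fischer cover has degree one. By Theorem \ref{BCE}(2) the flow equivalence extends to $\mt X\to\mt X'$, and the extension descends to a flow equivalence $\mt Y\to\mt Y'$.
\end{proof}

\section{A unipotent matrix which is not elementary}

In this section $G=(\Z/3)^3$, written multiplicatively, with basis $g_1,g_2,g_3$.

\begin{prop}\label{squarezero}
There is a $2\times2$ matrix $M$ over $\Z G$ such that $M^2=0$ and $[I-M]\neq0$ in $K_1(\Z G)$, while $[I-M]$ maps to $0$ in $K_1(\Z[G/\langle g_i\rangle])$ for $i=1,2,3$.
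\end{prop}

Let $\omega$ be a primitive cube root of unity, $K=\Q(\omega)$, $\mathcal O=\Z[\omega]$ and $\lambda=1-\omega$. Let $v$ be the $\lambda$-adic valuation, so $v(3)=2$ and $\mathcal O/\lambda=\F_3$. For $\tau\in\F_3^3$, define $\chi_\tau:\Q G\to K$ by $\chi_\tau(g_i)=\omega^{\tau_i}$. For $g$ in $G$, write $\chi_\tau(g)=\omega^{\tau\cdot g}$. Then
\begin{equation}\label{linear}
\chi_\tau(1-g)\equiv(\tau\cdot g)\lambda\pmod{\lambda^2}.
\end{equation}

For a commutative ring $R$, let $\St(R)$ be the Steinberg group, with generators $x_{ij}(r)$ mapping to the elementary matrices $e_{ij}(r)$. The kernel of $\St(R)\to\El(R)$ is the central subgroup $K_2(R)$. For a unit $u$, the standard element $h_{12}(u)$ maps to $\operatorname{diag}(u,u^{-1})$. We use the following facts. See \cite[III.5.10--III.5.11]{Weibel} for the first two, and \cite[\S\S11, 15, 16]{Milnor} and \cite[Chapter XIV]{Serre} for the others.
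\begin{enumerate}
\item[(F1)] If $R$ is local, then $K_2(R)$ is generated by the Steinberg symbols $\{r,s\}$ of units.
\item[(F2)] If $u=1-rs$ is a unit, then the Dennis--Stein symbol
\[
\langle r,s\rangle=x_{21}(-s/u)\,x_{12}(-r)\,x_{21}(s)\,x_{12}(r/u)\,h_{12}(u)^{-1}
\]
lies in $K_2(R)$. If $r$ is also a unit, then $\langle r,s\rangle=\{r,u\}$.
\item[(F3)] For each nonzero prime $\fp$ of $\mathcal O$, the cubic Hilbert symbol, written additively, gives a homomorphism $H_\fp:K_2(K)\to\F_3$ with $H_\fp\{r,s\}=(r,s)_\fp$. For every $\gamma$ in $K_2(K)$ we have $\sum_\fp H_\fp(\gamma)=0$. For $\fp\neq\lambda$, the symbol $(r,s)_\fp$ vanishes if $r,s$ are both units at $\fp$, or if $s\equiv1$ modulo $\fp$.
\item[(F4)] There is a constant $\varepsilon=\pm1$ such that, whenever $v(b)\geq3$,
\[
(r,1-b)_\lambda=\varepsilon\, v(r)\cdot(b/\lambda^3\bmod\lambda).
\]
\end{enumerate}
Fact (F4) expresses that adjoining a cube root of $1-b$ to $\Q_3(\omega)$ gives an unramified extension, which is trivial exactly when $v(b)>3$.

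Let $\Z_{(3)}$ be the ring of rationals with denominator prime to $3$. The ring $\Z_{(3)}G$ is local.

\begin{lem}\label{vanish}
If $\gamma\in K_2(\Z_{(3)}G)$, then $\sum_{\tau\in\F_3^3}\tau_3\,H_\lambda(\chi_\tau\gamma)=0$.
\end{lem}

\begin{proof}
Every unit at $\lambda$ is congruent modulo $\lambda^3$ to $\pm\omega^i4^j$ for unique $i,j\in\F_3$. By (F4) and skew symmetry, the symbol of two units depends only on their classes modulo $\lambda^3$. It is bilinear, alternating, and trivial on $-1$. So it equals $(ij'-ji')(\omega,4)_\lambda$, where $(i,j)$ and $(i',j')$ are the coordinates of the units.

Let $\mathfrak i$ be the augmentation ideal of $\Z_{(3)}G$. Since $\mathfrak i/\mathfrak i^2\cong G$, every unit of $\Z_{(3)}G$ has the form $\pm g(1+z)$ with $g\in G$ and $z\in3\Z_{(3)}+\mathfrak i^2$. Its image under $\chi_\tau$ has coordinates
\[
i(\tau)=\tau\cdot g,\qquad j(\tau)=\chi_\tau(z)/3\bmod\lambda .
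\]
The first is linear in $\tau$. By \eqref{linear}, the second is a polynomial in $\tau$ of degree at most $2$. With (F1), it follows that $\tau_3H_\lambda(\chi_\tau\gamma)$ is a polynomial in $\tau$ of degree at most $4$. A polynomial of degree less than $6$ sums to zero over $\F_3^3$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{squarezero}]
\emph{The matrix.} Put $y_i=1-g_i$ and
\[
a_0=y_2^2y_3,\qquad f_0=y_1+y_2y_3 .
\]
If $\tau_2\tau_3=0$, then $\chi_\tau(a_0)=0$. If $\tau_2\tau_3\neq0$, then
\begin{equation}\label{values}
\chi_\tau(a_0)\equiv\tau_2^2\tau_3\lambda^3\pmod{\lambda^4},\qquad
v(\chi_\tau f_0)=\begin{cases}1&\text{if }\tau_1\neq0,\\2&\text{if }\tau_1=0.\end{cases}
\end{equation}
Define $c_0\in\Q G$ by $\chi_\tau(c_0)=\chi_\tau(a_0)^2/\chi_\tau(f_0)$ if $\tau_2\tau_3\neq0$, and $\chi_\tau(c_0)=0$ otherwise. These values respect complex conjugation, so $c_0$ exists. Clearly $a_0^2=f_0c_0$.

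The coefficient of $g$ in $27c_0$ is $\sum_\tau\chi_\tau(c_0)\chi_\tau(g)^{-1}$. The terms with $\tau_1\neq0$ have valuation at least $5$. A term with $\tau_1=0$ equals $\chi_\tau(y_2^3y_3g^{-1})$, which is congruent to $\tau_2^3\tau_3\lambda^4$ modulo $\lambda^5$, and $\sum_{\tau_2,\tau_3}\tau_2^3\tau_3=0$. So the coefficient has valuation at least $5$. Being rational, it has valuation at least $6$. Thus $c_0\in\Z_{(3)}G$.

Choose an integer $m$ prime to $3$ with $mc_0\in\Z G$. Put $a=ma_0$, $f=mf_0$, $c=mc_0$, and
\[
M=\begin{pmatrix}a&-f\\c&-a\end{pmatrix}.
\]
Since $a^2=fc$, we have $M^2=0$. If $g_2$ or $g_3$ is set equal to $1$, then $a$ and $c$ become $0$, and $I-M$ becomes $e_{12}(f)$. If $g_1$ is set equal to $1$, then $f_0$ and $c_0$ become $y_2y_3$ and $y_2^3y_3$, and $I-M$ becomes $e_{21}(y_2)e_{12}(f)e_{21}(-y_2)$. It remains to show $I-M\notin\El(\Z G)$.

\emph{Two lifts.} Put $u=1-a$. Over any commutative $\Z G$-algebra in which $u$ is a unit, $I-M$ is the image of the Steinberg element
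\[
L=x_{21}(-c/u)\,h_{12}(u)\,x_{12}(f/u).
\]
Over one in which $f$ is a unit, it is the image of
\[
L'=x_{21}(a/f)\,x_{12}(f)\,x_{21}(-a/f).
\]
When both are units, (F2) with $r=-f$ and $s=-a/f$ gives
\begin{equation}\label{twolifts}
L'=\{-f,u\}\,L .
\end{equation}

\emph{The obstruction.} Suppose $I-M$ is the image of some $\xi\in\St(\Z G)$. Since $u$ is a unit of $\Z_{(3)}G$, we can form $\gamma=\xi L^{-1}\in K_2(\Z_{(3)}G)$. Fix $\tau$, write $\chi=\chi_\tau$, and let $\fp\neq\lambda$ be a prime of $\mathcal O$, with local ring $\mathcal O_\fp\subset K$.

If $\chi u$ is a unit at $\fp$, then $\chi\gamma$ comes from $K_2(\mathcal O_\fp)$. So $H_\fp(\chi\gamma)=0$ by (F1) and (F3). When $\chi a=0$ this applies to every $\fp\neq\lambda$, and reciprocity gives $H_\lambda(\chi\gamma)=0$.

Now suppose $\chi a\neq0$, so that $\chi f\neq0$. We claim that
\begin{equation}\label{local}
H_\fp(\chi\gamma)=(\chi f,\chi u)_\fp\qquad\text{for all }\fp\neq\lambda .
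\end{equation}
If $\chi u$ is a unit at $\fp$, the left side is zero. So is the right side: either $\chi f$ is a unit at $\fp$, or $\fp$ divides $\chi f$, hence divides $\chi a$, and then $\chi u\equiv1$ modulo $\fp$. If $\fp$ divides $\chi u$, then $\chi a$ and $\chi f$ are units at $\fp$, and $L'$ is defined over $\mathcal O_\fp$. By \eqref{twolifts}, the element $(\chi\gamma)\{-\chi f,\chi u\}^{-1}=(\chi\xi)(L')^{-1}$ comes from $K_2(\mathcal O_\fp)$, and so is killed by $H_\fp$. As $-1$ is a cube, \eqref{local} follows.

By reciprocity, \eqref{local} also holds at $\lambda$. Now (F4) and \eqref{values} give
\[
\sum_\tau\tau_3H_\lambda(\chi_\tau\gamma)
=\varepsilon m\sum_{\tau_2\tau_3\neq0}v(\chi_\tau f)\,\tau_2^2\tau_3^2
=\varepsilon m\cdot4\cdot(2+1+1),
\]
which is nonzero in $\F_3$. This contradicts Lemma \ref{vanish}.
\end{proof}

\section{SE and FE for $G$-SFTs}

Now let $G$ be any finite group.

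\begin{lem}\label{realize}
Let $M_1,\dots,M_k$ be nilpotent matrices over $\Z G$. Then there are $G$-primitive matrices $A,B_1,\dots,B_k$, defining infinite $G$-SFTs, with the following properties.
\begin{enumerate}
\item $B_i^n=A^n$ whenever $M_i^n=0$.
\item $I-A$ and $I-B_i$ are invertible over $\Z G$, and $[I-B_i]=[I-A]+[I-M_i]$.
\item Every automorphism of $G$ fixes $A$.
\end{enumerate}
\end{lem}

\begin{proof}
Adding zero rows and columns, we may assume every $M_i$ has size $2r$. Let $s$ be a positive integer exceeding the absolute value of every coefficient of every entry of the $M_i$. Put $\kappa=3r|G|$, $\Sigma=\sum_{g\in G}g$, and
\[
C_0=s\begin{pmatrix}\kappa s&1\\\kappa^2s^2-2&\kappa s\end{pmatrix},\qquad
A=\Sigma\,C_0\otimes J_r\otimes J_3,\qquad B_i=A+M_i\otimes Q .
\]
The entries of $C_0$ are at least $s$. So every coefficient of every entry of $A$ and of $B_i$ is positive. We have $\tr C_0=2\kappa s^2=\kappa\det C_0$ and $\Sigma^2=|G|\Sigma$. Computing in the commutative ring $\Z[\Sigma]$,
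\[
\det(I-A)=\det(I-3r\Sigma C_0)=1-3r\Sigma\,(\tr C_0-\kappa\det C_0)=1 .
\]
Thus $I-A$ is invertible. Now (1) and (2) follow from Lemma \ref{device}, and (3) is clear.
\end{proof}

\begin{proof}[Proof of Theorem \ref{equivariant}]
\emph{The upper bound.} Fix a $G$-primitive matrix $A$ with $Z_A$ infinite. Suppose $B$ is $G$-primitive and $Z_B$ is eventually conjugate to $Z_A$. Then there is a shift equivalence $A^\ell=RS$, $B^\ell=SR$, $AR=RB$, $SA=BS$ over $\Z_+G$. Boyle's polynomial shift equivalence equation \cite[Section 3]{B}, which is valid over any ring, reads
\[
\begin{pmatrix}I&0\\t^\ell S&I\end{pmatrix}
\begin{pmatrix}I&-R\\0&I\end{pmatrix}
\begin{pmatrix}I-tA&0\\0&I\end{pmatrix}U_B(t)
=\begin{pmatrix}I&0\\0&I-tB\end{pmatrix},
\]
where
\[
U_B(t)=\begin{pmatrix}F_\ell(tA)&R\\-t^\ell S&I-tB\end{pmatrix}
\quad\text{has inverse}\quad
\begin{pmatrix}I-tA&-R\\t^\ell S&F_\ell(tB)\end{pmatrix}.
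\]
The matrix $U_B(0)$ is elementary, so $[U_B(1)]\in\Un(\Z G)$ by \eqref{higman}. Conjugation by a permutation matrix is stably an elementary equivalence. So, setting $t=1$, we see that $I-B$ is stably $\El(\Z G)$ equivalent to $((I-A)\oplus I)U_B(1)$. By Theorem \ref{BS}, the class $[U_B(1)]$ determines $Z_B$ up to flow equivalence. This gives the bound.

\emph{The bound is attained.} Choose nilpotent matrices $M_i$ such that the classes $[I-M_i]$ list $\Un(\Z G)$ without repetition, and apply Lemma \ref{realize}. The $G$-SFTs $Z_{B_i}$ are eventually conjugate by (1). No two are flow equivalent, by (2) and Theorem \ref{BS}.

\emph{The abelian case.} This is the usual conductor argument, with a parameter inserted. Let $\mathfrak M$ be the maximal order of $\Q G$. Then $\mathfrak a=|G|\mathfrak M$ is an ideal of both $\mathfrak M$ and $\Z G$. An element of $SK_1(\Z G)$ is represented by some $U\in\SL(\Z G)$. Over the finite ring $\Z G/\mathfrak a$ we have $\SL=\El$, so we may assume $U\equiv I$ modulo $\mathfrak a$. Since $\mathfrak M$ is a product of rings of integers, $U\in\El(\mathfrak M)$ by \cite{BMS}. Lift $U$ to $\xi\in\St(\mathfrak M)$. The reduction $\bar\xi$ lies in $K_2(\mathfrak M/\mathfrak a)$.

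Because $K_2$ of a finite field is trivial, $K_2$ of a finite commutative ring is generated by symbols $\langle r,s\rangle$ with $rs$ nilpotent \cite[III.5.11.1]{Weibel}. Write $\bar\xi$ in terms of such symbols and replace each by $\langle tr,s\rangle$. This gives an element of $K_2((\mathfrak M/\mathfrak a)[t])$ equal to $1$ at $t=0$ and to $\bar\xi$ at $t=1$. Lift it to $\eta(t)\in\St(\mathfrak M[t])$. Replacing $\eta(t)$ by $\eta(t)\eta(0)^{-1}$, we may assume $\eta(0)=1$. The matrix $V(t)$ defined by $\eta(t)$ is congruent to $I$ modulo $\mathfrak a[t]$, as is its inverse. So $V(t)\in\GL(\Z G[t])$, and $[V(1)]\in\Un(\Z G)$ by \eqref{higman}.

Finally, $\xi\eta(1)^{-1}$ lies in the kernel of $\St(\mathfrak M)\to\St(\mathfrak M/\mathfrak a)$, which is the normal closure of the $x_{ij}(b)$ with $b\in\mathfrak a$. Therefore $UV(1)^{-1}$ is a product of $\El(\mathfrak M)$-conjugates of matrices $e_{ij}(b)$ with $b\in\mathfrak a$. Each factor is unipotent and is congruent to $I$ modulo $\mathfrak a$, so it has entries in $\Z G$. Hence $[U]\in\Un(\Z G)$.
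\end{proof}

\section{Eventually conjugate subshifts which are not flow equivalent}

We now encode the group action in a sofic shift. Let $G$ be a nontrivial finite group and let $A$ be $G$-primitive. Define a one-block code $\pi_A$ on $Z_A\times\{0,1\}^\Z$ by
\[
((e,g),0)\mapsto e,\qquad((e,g),1)\mapsto(e,g),
\]
and let $Y_A$ be its image. A point of $Z_A$ is determined by its sequence of edges $e$ together with any one of its group coordinates. So $\pi_A$ identifies $(z,0^\infty)$ with $(gz,0^\infty)$ for all $z\in Z_A$ and $g\in G$, and makes no other identifications.

\begin{lem}\label{encode}
Let $A,B$ be $G$-primitive.
\begin{enumerate}
\item $Y_A$ is a mixing sofic shift of almost finite type, with Fischer cover $\pi_A$.
\item If $A^n=B^n$, then the $n$th powers of $Y_A$ and $Y_B$ are conjugate.
\item If $Y_A$ and $Y_B$ are flow equivalent, then for some $\alpha\in\Aut(G)$ the $G$-SFTs $Z_{\alpha(A)}$ and $Z_B$ are flow equivalent.
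\end{enumerate}
\end{lem}

\begin{proof}
(1) The domain of $\pi_A$ is the edge shift of a primitive graph with vertices $(i,g)$. An edge is determined by its label together with either of its endpoints, so the presentation is left and right resolving. If $e$ starts at $i$, then the label $(e,g)$ can be read from $(i,g)$ and from no other vertex. So the presentation is follower separated.

(2) There is an equivariant conjugacy $\theta$ between the $n$th powers of $Z_A$ and $Z_B$. The map $\theta\times\mathrm{id}$ carries fibres of $\pi_A$ onto fibres of $\pi_B$. It therefore induces a conjugacy between the $n$th powers of $Y_A$ and $Y_B$.

(3) Take $\psi$ from Theorem \ref{BCE}(1). It carries fibres of $\mt\pi_A$ onto fibres of $\mt\pi_B$. The fibres with more than one point are the $G$-orbits in the mapping tori of $Z_A\times\{0^\infty\}$ and $Z_B\times\{0^\infty\}$. So $\psi$ restricts to a flow equivalence $\mt Z_A\to\mt Z_B$ taking $G$-orbits onto $G$-orbits. For fixed $g$, the closed sets
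\[
\{x\in\mt Z_A:\psi(gx)=g'\psi(x)\},\qquad g'\in G,
\]
partition $\mt Z_A$. This space is connected, because $Z_A$ has a dense orbit. Hence $\psi(gx)=\alpha(g)\psi(x)$ for a function $\alpha:G\to G$, which is an automorphism because the actions are free. The symbol map $(e,g)\mapsto(e,\alpha(g))$ defines a conjugacy of SFTs $Z_A\to Z_{\alpha(A)}$ which twists the action by the same $\alpha$. Composing its inverse with $\psi$ gives an equivariant flow equivalence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sofic}]
Let $G=(\Z/3)^r$ with $r\geq3$, and let $M$ be the matrix of Proposition \ref{squarezero}. Each three-element subset $\delta$ of $\{1,\dots,r\}$ gives a coordinate embedding $(\Z/3)^3\to G$ and a coordinate projection $G\to(\Z/3)^3$. Let $M_\delta$ be the image of $M$ under the embedding. For a collection $\Omega$ of such subsets, put $M_\Omega=\bigoplus_{\delta\in\Omega}M_\delta$, with $M_\emptyset=(0)$. Then $M_\Omega^2=0$.

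If $\delta'\neq\delta$, then the embedding for $\delta'$ followed by the projection for $\delta$ kills one of $g_1,g_2,g_3$. By Proposition \ref{squarezero}, the projection for $\delta$ sends $[I-M_\Omega]$ to the nonzero class $[I-M]$ if $\delta\in\Omega$, and to $0$ otherwise. So the $2^{\binom r3}$ classes $[I-M_\Omega]$ are distinct.

Lemma \ref{realize} now gives $G$-primitive matrices $B_\Omega$ such that $B_\Omega^n$ is independent of $\Omega$ for every $n\geq2$, and the classes $[I-B_\Omega]$ are distinct. By Lemma \ref{encode}, the $Y_{B_\Omega}$ are mixing sofic shifts of almost finite type, and their $n$th powers are conjugate for every $n\geq2$. If two of them are flow equivalent, then by Lemma \ref{encode}(3) and Theorem \ref{BS} the corresponding classes $[I-B_\Omega]$ lie in the same $\Aut(G)$-orbit. An orbit has at most $3^{r^2}$ elements. So the $Y_{B_\Omega}$ represent at least $2^{\binom r3}/3^{r^2}$ flow equivalence classes, and this number tends to infinity with $r$.
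\end{proof}

\begin{rem}
For a single pair, $G=(\Z/3)^3$ suffices. Apply Lemma \ref{realize} to $M$ alone, obtaining $6\times6$ matrices $A$ and $B=A+M\otimes Q$. The class $[I-A]$ is fixed by $\Aut(G)$ and differs from $[I-B]$. So $Y_A$ and $Y_B$ are not flow equivalent.
\end{rem}

The last construction adapts the compactification used in \cite[Section 7]{B} for nonexpansive systems.

\begin{cor}\label{infinite}
There are infinitely many subshifts which are pairwise eventually conjugate and pairwise not flow equivalent.
\end{cor}

\begin{proof}
Take two shifts $Y,Y'$ from Theorem \ref{sofic}, written on a common finite alphabet, and a new symbol $*$. For $h\geq2$, let $Y(h)$ be the subshift obtained by inserting $h-1$ stars between consecutive symbols in points of $Y$, and define $Y'(h)$ in the same way. These are discrete suspensions of height $h$, flow equivalent to $Y$ and $Y'$ respectively. Let $W_0$ be the set of sequences with at most one symbol other than $*$. For $j\geq1$ put
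\[
W_j=W_0\ \cup\bigcup_{2\leq h\leq j}Y'(h)\ \cup\ \bigcup_{h>j}Y(h).
\]
This is a subshift, and each $Y(h)$ or $Y'(h)$ occurring in it is clopen. The connected components of $\mt W_j$ are the mapping tori of the displayed pieces. Since $W_0$ is countable and $Y$ is not flow equivalent to $Y'$, exactly $j-1$ of the components are flow equivalent to $\mt Y'$. So no two of $W_1,W_2,\dots$ are flow equivalent.

Let $n>j$ and $2\leq h\leq j$, and put $d=\gcd(n,h)$. The $n$th power of $Y(h)$ consists of $d$ copies of the discrete suspension of height $h/d$ over the $(n/d)$th power of $Y$, and likewise for $Y'(h)$. As $n/d\geq2$, the $n$th powers of $Y(h)$ and $Y'(h)$ are conjugate. Using these conjugacies for $h\leq j$ and the identity elsewhere, we see that the $n$th powers of $W_j$ and $W_1$ are conjugate.
\end{proof}

We have not settled the following.

\begin{qu}
Can an eventual conjugacy class of sofic shifts meet infinitely many flow equivalence classes? Are eventually conjugate minimal subshifts flow equivalent? Is $\Un(\Z G)=SK_1(\Z G)$ for nonabelian finite groups $G$?
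\end{qu}

\end{document}
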